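\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{palatino}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ind}{\mathbf{1}}

\title{Coming down from infinity in the Brownian marble and its branching analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider coalescing Brownian motions on the line, and let each gap of size $g$ shatter into a continuum of new particles at rate $\lambda/g^2$. This is the Brownian marble of Johnston, Kyprianou, Rogers and Schertzer, who showed that it has gaps exactly when $\lambda<6$. We prove that it comes down from infinity exactly when $\lambda\le 2$. For $2<\lambda<6$, the particles present at a fixed time form a set of Hausdorff dimension $(\sqrt{1+4\lambda}-3)/2$. We also compute the dimension of the marble in spacetime.

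The same authors conjectured that the branching analogue of the marble has a nontrivial limit whenever $\lambda<6$. We show that this is false, and that the correct condition is $\lambda<2$. More generally, we identify the limit for every nonincreasing fragmentation rate, by means of an integral test.

For $\lambda\ge2$ the branching system has a nontrivial limit once its mass is renormalised. When $2<\lambda<6$, the number of particles is governed by the square-root equation of the rough Heston model, with Hurst index equal to half the dimension of a time slice of the marble. When $\lambda\ge6$, the total mass converges to Feller's diffusion.
\end{abstract}

\section{Introduction and overview}

Start a Brownian motion from every point of the line, and let the motions merge on contact. At any positive time, each bounded interval holds only finitely many of them \cite{arratia}. The system is said to \emph{come down from infinity}. It is natural to ask how much fragmentation this property can withstand. For Kingman's coalescent with blocks that shatter into singletons, the answer is a phase transition in the shattering rate \cite{KPRS}.

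Johnston, Kyprianou, Rogers and Schertzer \cite{JKRS} introduced the \textbf{Brownian marble} to pose this question in space. In their model a gap of size $g$ between neighbouring particles is refilled with particles at rate $\lambda/g^2$. They proved that a typical point lies in a gap if $\lambda<6$, and that there are no gaps if $\lambda\geq6$. This leaves open whether the number of particles is finite. They also introduced a branching process in which the gaps evolve independently, and conjectured that it has a limit with finitely many particles whenever $\lambda<6$.

In this article we settle both problems. The answers are governed by a second phase transition, at $\lambda=2$.

\subsection{Preliminaries}

Throughout, $R:(0,\infty)\to[0,\infty)$ is nonincreasing, and $R_n:=R\wedge n$. The $R_n$-marble begins with coalescing Brownian motions issued from every point of $\{0\}\times\R$. Each interval $[\ell,u]$ between consecutive particles \emph{fragments} at rate $R_n(u-\ell)$, at which moment new coalescing motions are issued from all of its points. For
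\[
R(g)=R_\lambda(g):=\lambda/g^2,
\]
the $R_n$-marbles converge as $n\to\infty$ to the Brownian marble $\mathcal M$ \cite[Theorem 1.4]{JKRS}. Its law is invariant under spatial translation and Brownian scaling.

The \textbf{trace} $\Tr(\mathcal M)$ is the closure of the set of spacetime points visited by the paths of $\mathcal M$. The components of its complement are the \textbf{bubbles}. The particles present at time $t$ form the closed set
\[
\Xi_t:=\{x\in\R:(t,x)\in\Tr(\mathcal M)\}.
\]
We call the components of $\R\setminus\Xi_t$ \textbf{gaps}. We write $G_t(x)$ for the length of the gap containing $x$, with $G_t(x)=0$ on $\Xi_t$.

The law of $G_t(x)$ is that of $X_t$, where $X$ starts from zero, moves as $\sqrt2$ times a Bessel-$3$ process, and returns to zero at rate $R(X_t)$. We call $X$ the \textbf{spine}, and write $\Q_0$ for its law and expectation. It is $\sqrt2$ times the $R$-Bessel process of \cite{JKRS}, and its construction is recalled in Section \ref{sec:spine}. Finally, let
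\[
\alpha:=\tfrac12\big(1+\sqrt{1+4\lambda}\big),\qquad\text{so that}\qquad \alpha(\alpha-1)=\lambda.
\]
The values $\lambda=0,2,6$ correspond to $\alpha=1,2,3$.

\subsection{The second phase transition of the Brownian marble}

Our first result states that the marble comes down from infinity if and only if $\lambda\le2$. Here $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{thm:marble}
Let $0\le\lambda<6$ and $t>0$.
\begin{enumerate}
\item If $\lambda\le2$, then $\Xi_t$ is almost surely locally finite. The expected number of its points per unit length is infinite for $\lambda=2$, and for $\lambda<2$ it equals
\begin{equation}\label{eq:density}
\frac1{2\sqrt{\pi t}}\,\frac{\Gamma(1-\frac\alpha2)\,\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{3-\alpha}2)\,\Gamma(1+\frac\alpha2)}.
\end{equation}
\item If $2<\lambda<6$, then $\dim\Xi_t=\alpha-2$ almost surely.
\item Almost surely, $\dim\Tr(\mathcal M)=\max\{\frac32,\frac{\alpha+1}2\}$.
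\end{enumerate}
\end{theorem}

Thus for $2<\lambda<6$ almost every point lies in a bubble, but the bubbles are separated by uncountably many particles. The dimension of the trace stays at that of a single Brownian graph until $\lambda=2$, and then increases to $2$ as $\lambda\uparrow6$.

\subsection{The branching analogue}\label{sec:branching}

In the branching analogue, particles carry masses and evolve independently. Each mass $g$ moves as $\sqrt2$ times a Brownian motion, and the particle dies if its mass reaches zero. At rate $R_n(g)$ the particle splits into $N\geq2$ particles of mass $g/N$. Start with $N$ particles of mass $1/N$, and let $\mu^{n,N}_t$ be the counting measure of the masses at time $t$. We regard it as an element of the space $\mathrm M(0,\infty)$ of Radon measures with the vague topology. The total mass $\langle g,\mu^{n,N}_t\rangle$ is a martingale.

Conjecture 1.6 of \cite{JKRS} makes two assertions about the limit $N\to\infty$. The first is that if $\limsup_{g\downarrow0}g^2R(g)<6$, there is a nondegenerate limit process with values in the finite point measures. The second is that the limit is zero if $\liminf_{g\downarrow0}g^2R(g)>6$ or $R=R_6$.

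The conjecture is stated without the cap $n$. For unbounded $R$ this needs interpretation, since infinitely many generations may occur in finite time. If the mass lost in this way is discarded, then the limit is zero for every $R_\lambda$ with $\lambda>0$ (Remark \ref{rem:minimal}). We therefore conserve mass by means of the cap, as in the construction of the marble, and let $n$ and $N$ tend to infinity \emph{at arbitrary relative speeds}. This includes the case in which the cap is removed first.

Let $\varphi$ be the positive decreasing solution of
\begin{equation}\label{eq:phi}
\varphi''=(1+R)\varphi\quad\text{on }(0,\infty),\qquad\varphi(1)=1.
\end{equation}

\begin{theorem}\label{thm:branching}
Let $R$ be any nonincreasing rate function, and let $n,N\to\infty$.
\begin{enumerate}
\item Suppose that $\int_0^1\varphi<\infty$. Then $\mu^{n,N}$ converges in distribution in the Skorokhod space $D([0,\infty),\mathrm M(0,\infty))$ to a process $\mu$. For each $t>0$, $\mu_t$ is almost surely a finite point measure, with mean measure $x^{-1}\Q_0(X_t\in\dd x)$ and expected total mass one. For continuous, compactly supported $h\ge0$ we have $\E e^{-\langle h,\mu_t\rangle}=e^{-a(t)}$, where $a$ is the unique bounded nonnegative solution of
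\[
a(t)=\Q_0\Big[\frac{1-e^{-h(X_t)}}{X_t}\Big]-\int_0^t\Q_0\Big[R(X_s)\frac{e^{-a(t-s)X_s}-1+a(t-s)X_s}{X_s}\Big]\dd s.
\]
\item Suppose that $\int_0^1\varphi=\infty$. Then $\sup_{s\ge t}\langle g,\mu_s^{n,N}\rangle\to0$ in probability for every $t>0$.
\end{enumerate}
\end{theorem}

The integral is finite if $\limsup_{g\downarrow0}g^2R(g)<2$, and infinite if $R(g)\geq2/g^2$ near zero (Lemma \ref{lem:test}). This decides the conjecture.

\begin{cor}
The second assertion of \cite[Conjecture 1.6]{JKRS} is true. The first holds if and only if $\int_0^1\varphi<\infty$. In particular it holds for $R_\lambda$ when $\lambda<2$, and fails when $2\le\lambda<6$.
\end{cor}

At $\lambda=2$ the two models differ: the marble still comes down from infinity, while its branching analogue has a trivial limit.

\subsection{Rough limits for $\lambda\ge2$}

For $\lambda\geq 2$, a unit of mass almost always disappears at once, although it is conserved in expectation. Our last result describes what happens when there is enough initial mass for some to survive. It shows where the value $6$ enters the branching model. Put
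\[
\beta:=\min\Big\{\frac{\alpha-1}2,\,1\Big\},\qquad\kappa(t):=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad c=c(n,N):=\int_0^\infty e^{-t}\,\E\langle1,\mu^{n,N}_t\rangle\,\dd t.
\]
Let $\nu_t$ be the counting measure of the system started from $\lceil cN\rceil$ particles of mass $1/N$, and define
\[
M^{n,N}_t:=\frac{\langle g,\nu_t\rangle}c,\qquad Y^{n,N}_t:=\frac1{c^2}\int_0^t\langle1,\nu_s\rangle\,\dd s,\qquad Z_t^{n,N}(\dd g):=\frac{g\,\nu_t(\dd g)}c.
\]

\begin{theorem}\label{thm:rough}
Let $R=R_\lambda$ with $\lambda\ge2$, and let $n,N\to\infty$. Then $c\to\infty$, and the following hold.
\begin{enumerate}
\item The pair $(M^{n,N},Y^{n,N})$ converges in distribution in $C([0,\infty),\R^2)$ to a pair $(M,Y)$. Here $M$ is a nonnegative martingale with $M_0=1$ and quadratic variation $2Y$, and
\begin{equation}\label{eq:volterra}
Y_t=\int_0^t\kappa(t-s)M_s\,\dd s.
\end{equation}
\item The finite-dimensional distributions of $Z^{n,N}$, viewed as a process of finite measures on $[0,\infty)$, converge to those of a process $Z$ with total mass $M$. For bounded continuous $f\ge0$ we have $\E e^{-\langle f,Z_t\rangle}=e^{-a(t)}$, where $a$ solves the fractional Riccati equation
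\begin{equation}\label{eq:riccati}
a(t)=\Q_0[f(X_t)]-\int_0^t\kappa(t-s)\,a(s)^2\,\dd s.
\end{equation}
For each $t>0$, almost surely, $Z_t(\{0\})=0$ if $\lambda<6$ and $Z_t=M_t\delta_0$ if $\lambda\ge6$.
\end{enumerate}
\end{theorem}

If $2<\lambda<6$, then $\kappa$ is locally square integrable. By stochastic Fubini \cite[Lemma 2.1]{AJ}, $Y$ then has a density $V$, and for a Brownian motion $B$,
\[
V_t=\kappa(t)+\int_0^t\kappa(t-s)\sqrt{2V_s}\,\dd B_s,\qquad\dd M_t=\sqrt{2V_t}\,\dd B_t.
\]
This is the variance equation of the rough Heston model \cite{ER}, with input curve $\kappa$. Its Hurst index is $\beta-\frac12=\frac12\dim\Xi_t$, which runs through the whole rough range $(0,\frac12)$ as $\lambda$ runs through $(2,6)$. If $\lambda\ge6$, then $\kappa\equiv1$ and $M$ is Feller's branching diffusion. In summary:

\begin{center}
\begin{tabular}{l|l|l}
 & The marble at time $t$ & The branching analogue\\ \hline
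$\lambda<2$ & locally finite, finite mean & finite particle system\\
$\lambda=2$ & locally finite, infinite mean & renormalised, Hurst index $0$\\
$2<\lambda<6$ & dimension $\alpha-2$ & renormalised, Hurst index $(\alpha-2)/2$\\
$\lambda\ge6$ & the whole line \cite{JKRS} & renormalised, Feller diffusion
\end{tabular}
\end{center}

\subsection{Related work}

The closest earlier work is \cite{JKRS}. We take from it the construction of the marble, the properties listed in Section \ref{sec:facts}, and the monotone coupling of spines. Its Section 6 identifies the $R$-Bessel process as the spine of the branching system, and sketches a first moment argument for triviality when $\lambda\ge6$. The threshold $6$ is an instance of Rivero's criterion for recurrent extensions of self-similar Markov processes \cite{rivero}. Our integral test decides a different property of the spine, namely whether its jumps are summable.

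Coming down from infinity is studied for exchangeable fragmentation-coalescence processes in \cite{berestycki,KPRS}, and for coalescing Brownian motions without fragmentation in \cite{BMS}. For self-similar growth-fragmentations, in which mass reduced to dust does not return, see \cite{BS,BCR}. The deterministic fragmentation equation with size diffusion is treated in \cite{LW}.

The limiting equations in Theorem \ref{thm:rough} are known from other settings. Dawson and Fleischmann \cite{DF} introduced super-Brownian motion with a single point catalyst, which corresponds to $\beta=\frac12$; see also \cite{FL}. Mytnik and Salisbury \cite{MS} connected point catalysts with stochastic Volterra equations, and Abi Jaber \cite{AJ} proved weak uniqueness for equations of the form \eqref{eq:volterra}. See \cite{zitkovic} for a recent superprocess approach. Jaisson and Rosenbaum \cite{JR} obtained rough square-root processes from Hawkes processes with heavy-tailed kernels. In our setting neither a catalyst nor a heavy tail is part of the model: both are produced by the fragmentation of small particles. Our treatment of Laplace functionals follows the method of Dynkin \cite{dynkin}.

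\subsection{Overview}

The rest of the article is organised as follows.
\begin{itemize}
\item In Section \ref{sec:spine} we study the spine, and find an explicit self-similar solution of its backward equation.
\item In Section \ref{sec:marble} we sum this solution over the gaps of the marble and prove Theorem \ref{thm:marble}.
\item In Section \ref{sec:limit} we prove a convergence result for Laplace functionals and deduce Theorem \ref{thm:branching}.
\item In Section \ref{sec:rough} we prove Theorem \ref{thm:rough}.
\end{itemize}

We use $\P$ and $\E$ for marbles and branching systems, and $\Q$ for laws and expectations of spines. The constant $C$ may change from line to line, and never depends on $n$ or $N$. We set $1/0=\infty$.

\section{The spine}\label{sec:spine}

\subsection{A monotone construction}

Let $B$ be a Brownian motion, and $\mathcal P$ an independent Poisson process on $[0,\infty)^2$ with Lebesgue intensity. For real $n\ge1$, $N\in\{2,3,\ldots,\infty\}$ and $x\ge0$, define a process $X^{n,N}(x)$ started from $x$ as follows. Between jumps it solves
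\begin{equation}\label{eq:sde}
\dd X_t=\sqrt2\,\dd B_t+\frac2{X_t}\,\dd t.
\end{equation}
At each point $(s,z)$ of $\mathcal P$ with $z\le R_n(X_{s-})$, it jumps to $X_{s-}/N$. Its generator is
\[
\mathcal L^{n,N}f(x)=f''(x)+\frac2xf'(x)+R_n(x)\big(f(x/N)-f(x)\big).
\]

The flow of \eqref{eq:sde} preserves order and does not increase distances. Since $R$ is nonincreasing, the lower of two processes jumps whenever the upper one does. Hence $X_t^{n,N}(x)$ is nondecreasing in $x$ and nonincreasing in $n$ and $N$. It is also bounded above by the solution of \eqref{eq:sde} without jumps. Define
\[
X_t(x):=\lim_{n\to\infty}X_t^{n,\infty}(x).
\]
We write $\Q^{n,N}_x$ and $\Q_x$ for the laws of these processes, and $X$ for the coordinate process. Given sequences $n_k,N_k\to\infty$, we abbreviate $\Q^{n_k,N_k}_x$ to $\Q^{(k)}_x$.

For $x>0$, the process $X(x)$ solves \eqref{eq:sde} until its first jump time $T$, and then continues as a copy of $X(0)$. For $x=0$ we put $T=0$. By monotonicity in $x$ and the Markov property, $X_t$ is stochastically nondecreasing in $t$ under $\Q_0^{n,\infty}$, and hence under $\Q_0$.

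\begin{lemma}\label{lem:conv}
Fix $x\ge0$. Almost surely, $X^{n,N}_t(y)\to X_t(x)$ for all $t$ as $(n,N,y)\to(\infty,\infty,x)$. Moreover, let $f_k$ be uniformly bounded functions converging locally uniformly to a continuous function $f$ on $[0,\infty)$. If $(t_k,x_k)\to(t,x)$, then $\Q^{(k)}_{x_k}[f_k(X_{t_k})]\to\Q_x[f(X_t)]$.
\end{lemma}

\begin{proof}
Let $x=0$. For $n\ge m$ we have $X(0)\le X^{n,N}(y)\le X^{m,N}(y)$. In a bounded time interval, only finitely many points $(s,z)$ of $\mathcal P$ have $z\le m$. At each of them, almost surely, $R_m$ is continuous at $X^{m,\infty}_{s-}(0)$ and its value there differs from $z$. So $X^{m,N}(y)\to X^{m,\infty}(0)$ as $N\to\infty$ and $y\to0$. Now let $m\to\infty$.

For $x>0$, the same argument shows that the first jump time is eventually equal to $T$, locally in time. The position after this jump tends to zero, so we may apply the case $x=0$ after time $T$.

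For the last statement, the upper bound by \eqref{eq:sde} lets us assume that $f_k=f$ is smooth and constant near $0$ and near $\infty$. Then $\mathcal L^{n,N}f$ is bounded uniformly in $n$ and $N$, so we may replace $t_k$ by $t$.
\end{proof}

\subsection{The integral test}

Let $\varphi_n$ be defined by \eqref{eq:phi} with $R_n$ in place of $R$. Under $\Q_0^{n,\infty}$ the process regenerates at each jump. The Green function from zero of \eqref{eq:sde}, killed at rate $1+R_n$, is proportional to $y\varphi_n(y)$. Therefore
\begin{equation}\label{eq:resolvent}
\int_0^\infty e^{-t}\,\Q_0^{n,\infty}(X_t\in\dd y)\,\dd t=\frac{y\varphi_n(y)\,\dd y}{\int_0^\infty z\varphi_n(z)\,\dd z}.
\end{equation}
For $x<y$, the Feynman--Kac formula shows that $\varphi(x)/\varphi(y)$ increases with $R$, and depends only on the values of $R$ on $(x,\infty)$. So for $n\geq R(1)$ we have $\varphi_n\uparrow\varphi$, with equality on $[\delta,\infty)$ once $n\ge R(\delta)$. For $R=R_\lambda$, the function $\varphi$ is a multiple of $\sqrt x\,K_{\alpha-1/2}(x)$, where $K$ is the modified Bessel function. In this case $\varphi(x)\asymp x^{1-\alpha}$ near zero.

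\begin{lemma}\label{lem:test}
Let $J_t:=\int_0^t\dd s/X_s$.
\begin{enumerate}
\item If $\int_0^1\varphi<\infty$, then $\Q_0[J_t]$ and $\Q_0[1/X_t]$ are finite for all $t>0$. For each $x$ and $y$, we have $\Q_x(X_s=y)=0$ for almost every $s$.
\item If $\int_0^1\varphi=\infty$, then $\Q_0(J_t=\infty)=1$ for all $t>0$.
\item The integral $\int_0^1\varphi$ is finite if $\limsup_{g\downarrow0}g^2R(g)<2$, and infinite if $R(g)\ge2/g^2$ near zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\to\infty$ in \eqref{eq:resolvent}. If $\int y\varphi(y)\,\dd y<\infty$, the formula holds for $\Q_0$ and $\varphi$, so that
\begin{equation}\label{eq:meaninv}
\int_0^\infty e^{-t}\,\Q_0[1/X_t]\,\dd t=\frac{\int_0^\infty\varphi(y)\,\dd y}{\int_0^\infty y\varphi(y)\,\dd y}.
\end{equation}
Otherwise the measure in \eqref{eq:resolvent} converges to $\delta_0$, and the left side of \eqref{eq:meaninv} is infinite. Since $\Q_0[1/X_t]$ is nonincreasing in $t$, part (1) follows.

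In case (2), the left side of \eqref{eq:meaninv} is infinite. Monotonicity in $t$ and monotone convergence give $\Q_0^{n,\infty}[J_t]\to\infty$ for each $t>0$. By the Markov property and monotonicity in the starting point,
\[
\Q_0^{n,\infty}[J_t^2]\le2\,\Q_0^{n,\infty}[J_t]^2<\infty.
\]
The Paley--Zygmund inequality now gives $\Q_0(J_t=\infty)\ge1/8$ for every $t>0$. Let $t\downarrow0$, and apply Blumenthal's zero--one law to $(B,\mathcal P)$.

For (3) we use monotonicity in the potential $1+R$. In the first case it is at most $\lambda/g^2+C$ for some $\lambda<2$, which gives $\varphi(x)=O(x^{1-\alpha})$ with $\alpha<2$. In the second case it is at least $2g^{-2}\ind\{g\le\delta\}$ for some $\delta$. The nonincreasing solution for this potential is a multiple of $2\delta^3/x+x^2$ on $(0,\delta]$, so $\liminf_{x\downarrow0}x\varphi(x)>0$.
\end{proof}

\subsection{An explicit solution of the backward equation}

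For $2\le\lambda<6$, put $\gamma:=3-\alpha\in(0,1]$ and
\[
p(\tau,g):=\tau^{-\gamma/2}\,\Phi\Big(\frac{g^2}{4\tau}\Big),\qquad\Phi(z):=\frac\alpha2\int_0^1e^{-zv}(1-v)^{\alpha/2-1}\,\dd v.
\]
For $\lambda<2$ we take $\gamma=1$, and use the function $p$ belonging to $\lambda=2$. Write $\bar p(\tau,g):=p(\tau,g)-p(\tau,0)\leq0$. Primes denote derivatives in $g$.

\begin{lemma}\label{lem:p}
Let $R=R_\lambda$ with $\lambda<6$. The function $p$ is decreasing in $g$, with $p(\tau,0)=\tau^{-\gamma/2}$, and
\begin{gather}
\partial_\tau p=p''+\frac2g\,p'-\frac{\lambda\vee2}{g^2}\,\bar p,\label{eq:pde}\\
p\asymp\tau^{-\gamma/2}\Big(1\wedge\frac\tau{g^2}\Big),\qquad g|p'|\le Cp,\qquad g|p'|+|\bar p|\le C\tau^{-\gamma/2}\Big(1\wedge\frac{g^2}\tau\Big).\label{eq:pbounds}
\end{gather}
Under $\Q=\Q_0^{n,\infty}$ or $\Q=\Q_0$, for all $s,\tau,x>0$,
\begin{equation}\label{eq:tail}
\Q[p(\tau,X_s)]\le(s+\tau)^{-\gamma/2},\qquad\Q(X_s\le x)\le C(x/\sqrt s)^\gamma.
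\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge2$. With $\beta=1-\gamma/2$, equation \eqref{eq:pde} is equivalent to
\[
z\Phi''+\Big(\frac32+z\Big)\Phi'+(1-\beta)\Phi-\frac{\lambda}{4z}(\Phi-1)=0.
\]
For a power series $\sum_k\phi_kz^k$ with $\phi_0=1$, this says that
\[
(k-\beta)\big((k+\alpha/2)\phi_k+\phi_{k-1}\big)=0,\qquad k\ge1.
\]
The beta integral shows that $\Phi$ has coefficients $(-1)^k\Gamma(1+\alpha/2)/\Gamma(k+1+\alpha/2)$, which satisfy this recursion. The bounds \eqref{eq:pbounds} follow from $\Phi(z)\asymp1\wedge z^{-1}$ and $|\Phi'(z)|\le C(1\wedge z^{-2})$.

Since $(\mathcal L^{n,\infty}-\partial_\tau)p=(R-R_n)\bar p\le0$, the process $p(s+\tau-v,X_v)$, $v\le s$, is a supermartingale under $\Q_0^{n,\infty}$. This gives the first bound in \eqref{eq:tail}, which passes to the limit $n\to\infty$. For the second, take $\tau=x^2$.
\end{proof}

\section{The particles of the marble}\label{sec:marble}

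In this section $R=R_\lambda$ with $\lambda<6$. We write $G^n_t(x)$ for gap lengths in the $R_n$-marble, and $(\mathcal F_s)$ for its filtration. A generic gap is written $(\ell,u)$, with $g=u-\ell$.

\subsection{Properties of the marble}\label{sec:facts}

Besides the definition of the $R_n$-marble, we use the following results of \cite{JKRS}.
\begin{itemize}
\item[(M1)] The law of $G^n_t(x)$ is that of $X_t$ under $\Q^{n,\infty}_0$ (Corollary 4.4 there).
\item[(M2)] For any finite set of points $(t_i,x_i)$ with $t_i>0$, the variables $G^n_{t_i}(x_i)$ converge jointly in distribution to the variables $G_{t_i}(x_i)$, which are almost surely positive (Proposition 5.2 and the proof of Theorem 1.4).
\item[(M3)] In $\mathcal M$, given the gap containing $x$ at time $t$, its endpoints continue as independent Brownian motions until they meet or the gap fragments, which it does at rate $R(g)$ (Lemma 4.3 and Proposition 5.2).
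\end{itemize}

We record two consequences. First, let $h\geq0$ and $\chi\geq0$ be measurable. By (M1) and translation invariance, the sum over the gaps of the $R_n$-marble at time $s$ satisfies
\begin{equation}\label{eq:campbell}
\E\sum_{\rm gaps}h(g)\chi(\ell)=\Q_0^{n,\infty}\Big[\frac{h(X_s)}{X_s}\Big]\int_\R\chi.
\end{equation}
The same holds with $\chi(\ell)$ replaced by $\chi(u)$, or by the average of $\chi$ over the gap. It also holds for $\mathcal M$, with $\Q_0$ on the right.

Second, for $s<t$ and $\eta>0$,
\begin{equation}\label{eq:twotime}
\E\big[p(\eta,G^n_t(x))\,\big|\,\mathcal F_s\big]\le(t-s)^{-\gamma/2}.
\end{equation}
To see this, recall that the gap at $(t,x)$ is found by following the gaps met by the dual Brownian web path from that point. This is the \emph{vein} of \cite[Lemma 4.3]{JKRS}. On $[s,t]$, run a second vein along the same dual path with the same Poisson clock, but start it from a single point. It stays inside the first, by the argument of \cite[Lemma 5.3]{JKRS}. It is independent of $\mathcal F_s$, and its final length has the law of $X_{t-s}$ under $\Q_0^{n,\infty}$. Now use \eqref{eq:tail} and the monotonicity of $p$.

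\subsection{Coming down from infinity for $\lambda\le2$}

At $\lambda=2$ the expected number of particles is infinite, so a first moment bound is not enough. We show instead that at each of many scales before the observation time, all small gaps have a positive chance of being squeezed out.

\begin{proof}[Proof of Theorem \ref{thm:marble}(1)]
By scaling we may take $t=1$. We work in the $R_n$-marble, with estimates that are uniform in $n$. Fix $\varepsilon>0$. Let $O$ be the event that the paths from $(0,L)$ and $(0,-L)$ stay within $L/2$ of their starting points until time $1$. Take $L$ large enough that $\P(O)\ge1-\varepsilon$. Call a gap \emph{inner} if it lies between these two paths.

For $\rho\le1/2$ to be chosen, put $\tau_j=\rho^j$ and $s_j=1-\tau_j$. Let
\[
W_j:=\sum_{\text{inner gaps at time }s_j}\Big(\frac g{\sqrt{\tau_j}}\wedge\frac{\tau_j}{g^2}\Big).
\]
Since $\gamma=1$, \eqref{eq:pbounds} shows that $W_j\le C\int_{-2L}^{2L}p(\tau_j,G^n_{s_j}(x))\,\dd x$ on $O$. Hence $\E[W_j;O]\le CL$ by \eqref{eq:tail}. By Markov's inequality there is a constant $A$, independent of $\rho$, such that for every $J$,
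\begin{equation}\label{eq:half}
\P\big(O,\text{ and }W_j>A\text{ for more than half of the }j\in\{1,\ldots,J\}\big)\le\varepsilon.
\end{equation}
Let $D_j$ be the event that the inner gaps at time $s_{j+1}$ satisfy $\sum\tau_j/g^2\le4A$. We claim that for some $\theta=\theta(A)>0$,
\begin{equation}\label{eq:squeeze}
\P(D_j\mid\mathcal F_{s_j})\ge\theta\quad\text{on }\{W_j\le A\}.
\end{equation}

To prove this, rescale so that $\tau_j=1$, and measure time from $s_j$. Call an inner gap \emph{big} if $g\ge1$. The big gaps cut the inner region into finitely many closed intervals $I_i$, possibly single points, with lengths $w_i$. The gaps cover almost every point, so
\[
\sum_iw_i+\sum_{\rm big}g^{-2}=W_j\le A.
\]
Let $d_i\geq1/4$ be a quarter of the length of the shortest big gap adjacent to $I_i$, with $d_i=\infty$ if there is none. From the endpoints of each $I_i$ run a pair of coalescing Brownian motions, independently for different $i$. We may take these to be the paths of the marble until two different pairs touch.

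Let $E_i$ be the event that the $i$th pair meets by time $1/2$ and stays within distance $d_i$ of $I_i$ until time $1$. Since $w_i\le A$ and $d_i\ge1/4$, the probability $\P(E_i)$ is bounded below by a positive constant depending only on $A$. Also $1-\P(E_i)\le C(w_i+d_i^{-2})$. Together these give
\[
\prod_i\P(E_i)\ge\exp\Big\{-C(A)\sum_i(w_i+d_i^{-2})\Big\}\ge e^{-33AC(A)}.
\]
On $\bigcap_iE_i$, each big gap keeps at least half of its length. Given the paths, the probability that none of them fragments by time $1$ is then at least $\exp(-8\sum_{\rm big}g^{-2})\ge e^{-8A}$. Paths do not cross, so on this event the big gaps are the only inner gaps left at time $1-\rho$. Thus $D_j$ occurs, which proves \eqref{eq:squeeze}.

Choose $\rho$ with $64A\rho\le\varepsilon$, and then $J$ with $(1-\theta)^{J/2}\le\varepsilon$. By \eqref{eq:half} and \eqref{eq:squeeze}, with probability at least $1-3\varepsilon$, the event $O$ occurs and so does $D_j$ for some $j\le J$. Consider the first such $j$. A gap of length $g$ at time $s_{j+1}$ loses half its length or fragments before time $1$ with probability at most $16\tau_{j+1}/g^2$. Summing over the inner gaps gives at most $64A\rho\le\varepsilon$.

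So with probability at least $1-4\varepsilon$, we have $G^n_1(x)\ge\delta:=\frac14\sqrt{\tau_J/A}$ for all rational $x\in[-L/2,L/2]$. As $\delta$ does not depend on $n$, (M2) gives the same statement for $G_1$. On this event $\Xi_1\cap[-L/2,L/2]$ is finite. Since $\varepsilon$ is arbitrary and $L$ may be taken as large as we like, $\Xi_1$ is almost surely locally finite.

By \eqref{eq:campbell}, the mean density of $\Xi_t$ is $\Q_0[1/X_t]=t^{-1/2}\Q_0[1/X_1]$. By \eqref{eq:meaninv} this equals $(\pi t)^{-1/2}\int\varphi/\int y\varphi$, which is infinite for $\lambda=2$. For $\lambda<2$, formula \eqref{eq:density} follows from
\[
\int_0^\infty y^{m-1}K_\nu(y)\,\dd y=2^{m-2}\,\Gamma\Big(\frac{m-\nu}2\Big)\Gamma\Big(\frac{m+\nu}2\Big),\qquad m>\nu\geq0.\qedhere
\]
\end{proof}

\begin{rem}
Parts (1) and (2) of \cite[Proposition 2.11]{JKRS} express $X_t^2$ as a multiple of a product of independent Beta and Gamma variables, and this also yields \eqref{eq:density}. Part (3) of that proposition asserts that the product is itself Gamma distributed. This is not correct for $\lambda>0$, and we do not use it.
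\end{rem}

\subsection{A second moment estimate for $\lambda>2$}

Neighbouring gaps are dependent, but a sum over gaps still has a tractable martingale decomposition. Below, $\nabla$ and $\Delta$ act on the variables $(\ell,u)$.

\begin{lemma}\label{lem:ito}
Let $F(s,\ell,u)$ be smooth on $[0,t]\times\{\ell\le u\}$, and zero unless $[\ell,u]$ meets a fixed compact interval $I$. Suppose that $F$ and $\partial_sF$ are $O(g^3\wedge1)$, that $\nabla F=O(g^2\wedge1)$, and that $\nabla^2F=O(g\wedge1)$. Let $S_s$ be the sum of $F(s,\ell,u)$ over the gaps of the $R_n$-marble at time $s$. Then for $s_0\le t$,
\begin{multline*}
\E\Big[\Big(S_t-S_{s_0}-\int_{s_0}^t\sum_{\rm gaps}\big(\partial_s+\tfrac12\Delta-R_n(g)\big)F\,\dd s\Big)^2\Big]\\
\le\E\int_{s_0}^t\sum_{\rm gaps}\big(2|\nabla F|^2+R_n(g)F^2\big)\,\dd s.
\end{multline*}
\end{lemma}

\begin{proof}
Suppose first that $F=0$ for $g\le\delta$. Gaps are born with length zero, so their creation does not cause $S$ to jump. Follow a gap from each time at which it meets $I$ and has $g\geq\delta$. Stop when it fragments, shrinks to length $\delta/2$, or moves to distance $\delta$ from $I$. With probability bounded below, such a stretch sweeps out an area of at least $\delta^3/2$ in a fixed bounded region. These areas are disjoint, so the number of stretches begun by time $t$ has finite mean.

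Apply It\^o's formula on each stretch. The endpoints are Brownian motions, and the gap is removed at rate $R_n(g)$, which gives the stated drift. Distinct paths have zero covariation, each path bounds at most two gaps, and no two gaps fragment simultaneously. This gives the bound on the bracket of the martingale part.

In general, multiply $F$ by a smooth function of $g/\delta$ which vanishes for $g\le\delta$ and equals one for $g\ge2\delta$. This changes each of the sums above by at most a constant times the total length of the gaps which meet $I$ and have $g\le2\delta$. That length tends to zero boundedly as $\delta\downarrow0$.
\end{proof}

Fix a smooth $\chi$ with $\ind_{[-1,1]}\le\chi\le\ind_{[-2,2]}$, and put $\chi_r(x)=\chi(x/r)$. Define the random measures
\[
\zeta_{\eta,t}(\dd x):=p(\eta,G_t(x))\,\dd x.
\]
As $\eta\downarrow0$, the density tends to zero uniformly on compact subsets of each bubble, by \eqref{eq:pbounds}.

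\begin{proposition}\label{prop:second}
Let $2<\lambda<6$. Uniformly in $t\in[1,2]$ and $\eta\in(0,1]$,
\begin{align}
\E\big[\zeta_{\eta,t}(\chi_r)^2\big]&\le Cr^{2-\gamma}&&\text{for }r\le1/2,\label{eq:smallr}\\
\E\Big[\Big(\zeta_{\eta,t}(\chi_r)-(t+\eta)^{-\gamma/2}\int\chi_r\Big)^2\Big]&\le Cr&&\text{for }r\ge1.\label{eq:larger}
\end{align}
\end{proposition}

\begin{proof}
In the $R_n$-marble, put $\tau=t+\eta-s$ and
\[
\Psi_s:=\int\chi_r(x)\,p(\tau,G^n_s(x))\,\dd x=p(\tau,0)\int\chi_r+\sum_{\rm gaps}F,\qquad F:=\bar p(\tau,g)\int_\ell^u\chi_r.
\]
Lemma \ref{lem:ito} applies to $F$. It is important that we have subtracted $p(\tau,0)$: this removes the leading contributions of the small gaps, which cancel between neighbours. Let $\bar\chi$ denote the average of $\chi_r$ over $(\ell,u)$.

\emph{The drift.} We have
\[
\tfrac12\Delta F=p''\int_\ell^u\chi_r+p'\big(\chi_r(\ell)+\chi_r(u)\big)+\tfrac12\bar p\int_\ell^u\chi_r''.
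\]
The gaps cover almost every point, so the terms in $\partial_\tau p(\tau,0)$ cancel. By \eqref{eq:pde}, the drift of $\Psi$ is therefore
\[
\sum_{\rm gaps}\Big\{p'\big(\chi_r(\ell)+\chi_r(u)-2\bar\chi\big)+\tfrac12\bar p\int_\ell^u\chi_r''+(R-R_n)\,\bar p\int_\ell^u\chi_r\Big\}.
\]
For the first term, the trapezium rule gives $|\chi_r(\ell)+\chi_r(u)-2\bar\chi|\le g\int_\ell^u|\chi_r''|$. In the second we may replace $\bar p$ by $p$, since $\int_\R\chi_r''=0$. By \eqref{eq:pbounds}, these two terms together contribute at most $C\int|\chi_r''|\,p(\tau,G^n_s(x))\,\dd x$ in absolute value. By \eqref{eq:tail},
\begin{equation}\label{eq:p2}
\E\big[p(\tau,G_s^n(x))^2\big]\le\tau^{-\gamma/2}(s+\tau)^{-\gamma/2}\le(t-s)^{-\gamma/2}.
\end{equation}
So their contribution has $L^2$ norm at most $Cr^{-1}(t-s)^{-\gamma/4}$.

The third term contributes at most $C(\eta)\int\chi_r\ind\{G_s^n(x)^2\le\lambda/n\}\,\dd x$, because $R|\bar p|$ is bounded for $\tau\geq\eta$. By \eqref{eq:tail}, its time integral tends to zero in $L^2$ as $n\to\infty$.

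\emph{The martingale.} We have $\partial_uF=gp'\bar\chi+\bar p\chi_r(u)$, with a similar formula for $\partial_\ell F$, and $R_nF^2\le\lambda\bar p^2\bar\chi^2$. By \eqref{eq:pbounds},
\[
2|\nabla F|^2+R_nF^2\le C\tau^{-\gamma}\Big(1\wedge\frac g{\sqrt\tau}\Big)\big(\chi_r(\ell)+\chi_r(u)+\bar\chi\big).
\]
By \eqref{eq:campbell} and \eqref{eq:tail}, the expected sum over gaps is at most
\begin{align*}
Cr\tau^{-\gamma}\,\Q_0^{n,\infty}\Big[\frac1{X_s\vee\sqrt\tau}\Big]&=Cr\tau^{-\gamma}\int_{\sqrt\tau}^\infty\Q_0^{n,\infty}(X_s\le x)\frac{\dd x}{x^2}\\
&\le Cr\,s^{-\gamma/2}(t-s)^{-(1+\gamma)/2}.
\end{align*}
This is integrable in $s$ precisely because $\gamma<1$, that is, $\lambda>2$.

For $r\le1/2$, take $s_0=t-r^2$. By \eqref{eq:p2}, $\Psi_{s_0}$ has $L^2$ norm at most $Cr^{1-\gamma/2}$. Up to an error which vanishes as $n\to\infty$, the estimates above give the same bound for the integrated drift and the martingale increment on $[s_0,t]$.

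For $r\ge1$, take $s_0=0$. Then $\Psi_0=(t+\eta)^{-\gamma/2}\int\chi_r$, and the other two terms have norms $O(1/r)+o(1)$ and $O(\sqrt r)$. In both cases we let $n\to\infty$, using (M2), Fubini's theorem and bounded convergence.
\end{proof}

\subsection{Hausdorff dimensions}

\begin{proof}[Proof of Theorem \ref{thm:marble}(2) and (3)]
\emph{Upper bounds.} Fix $0<\gamma'<\gamma$. By scaling it is enough to consider times $t\in[1,2]$. Let $D$ be the distance from $x$ to $\Xi_t$. By translation invariance, $x$ is uniformly placed in its gap. So by \eqref{eq:tail},
\[
\P(D\le y)=\Q_0\big[1\wedge(2y/X_t)\big]\le Cy^{\gamma'}.
\]
Covering a bounded interval by intervals of length $y$ gives $\dim\Xi_t\le1-\gamma$.

Next consider the box $[t,t+\varepsilon]\times[x-\varepsilon,x+\varepsilon]$, with $\varepsilon\le1/16$. If $D\ge\sqrt\varepsilon$, the box lies in a bubble unless the gap fragments, or one of its endpoints moves by $D/2$, within time $\varepsilon$. By (M3), the box therefore meets the trace with probability at most
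\[
C\,\E\big[1\wedge(\varepsilon/D^2)\big]\le C\varepsilon^{\gamma'/2}.
\]
Hence $\dim\Tr(\mathcal M)\le2-\gamma/2=\max\{\frac32,\frac{\alpha+1}2\}$.

\emph{Lower bounds.} The trace contains the graph of a Brownian motion, which has dimension $3/2$ \cite[Chapter 4]{MP}. So we may assume that $\lambda>2$. We use the energy method \cite[Chapter 4]{MP}: a set carrying a nonzero measure $\zeta$ with finite $d$-energy $\iint|z-z'|^{-d}\zeta(\dd z)\zeta(\dd z')$ has dimension at least $d$.

Let $\zeta_\eta$ be the restriction of $\zeta_{\eta,1}$ to $[-2L,2L]$, where $L$ is large. By \eqref{eq:smallr} and translation invariance,
\[
\E\,(\zeta_\eta\otimes\zeta_\eta)\{|x-y|\le r\}\le CLr^{1-\gamma},\qquad r\leq1/2.
\]
So for $0<d<1-\gamma$, the expected $d$-energy of $\zeta_\eta$ is bounded uniformly in $\eta$. By \eqref{eq:larger}, its mass is at least one with probability at least $1-C/L$.

It follows that there is a constant $A$ such that, with probability at least $1-2C/L$, infinitely many of the measures $\zeta_{1/j}$ have mass at least one and energy at most $A$. Their masses are then bounded, so a subsequence converges weakly. The limit is nonzero, has finite energy, and is carried by $\Xi_1$. Letting $L\to\infty$ and $d\uparrow1-\gamma=\alpha-2$ proves (2).

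For (3), apply the same argument to the measures $\zeta_{\eta,t}(\dd x)\,\dd t$ on $[1,2]\times[-2L,2L]$. The lower bound on the mass again follows from \eqref{eq:larger}. By \eqref{eq:twotime}, \eqref{eq:tail} and (M2),
\[
\E\big[p(\eta,G_s(x))\,p(\eta,G_t(y))\big]\le|t-s|^{-\gamma/2},\qquad s,t\in[1,2].
\]
The function $|t|^{-\gamma/2}(|t|+|x|)^{-d}$ is locally integrable on the plane when $d<2-\gamma/2$. For such $d$ the expected energies are bounded, and we conclude as before.
\end{proof}

\section{The limit of the branching analogue}\label{sec:limit}

We return to a general nonincreasing $R$, and fix sequences $n_k,N_k\to\infty$ with $N_k$ finite.

\subsection{Laplace functionals}

Let $\E_x$ refer to the branching system started from one particle of mass $x$, and let $g_i(t)$ be the masses at time $t$. The many-to-one formula reads
\begin{equation}\label{eq:m21}
\E_x\sum_ig_i(t)f(g_i(t))=x\,\Q_x^{n,N}[f(X_t)].
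\end{equation}
Let $c\ge1$, and let $f\ge0$ be bounded with $xf(x)\le c$. Define $w$ by
\[
1-\frac xc\,w(t,x)=\E_x\prod_i\Big(1-\frac{g_i(t)}cf(g_i(t))\Big).
\]
Then $0\le w\le\|f\|_\infty$ by \eqref{eq:m21}. Conditioning on the first split shows that $v=xw/c$ is a mild solution of
\[
\partial_tv=v''+R_n(x)\big(1-(1-v(t,x/N))^N-v\big),\qquad v(t,0)=0.
\]
Dividing by $x$ turns the linear part of this equation into $\mathcal L^{n,N}$. We obtain
\begin{equation}\label{eq:w}
w(t,x)=\Q^{n,N}_x\Big[f(X_t)-\int_0^t\Big(1\wedge\frac{X_s}c\Big)R_n(X_s)\,b_N\Big(\frac{X_s}c,w\big(t-s,\tfrac{X_s}N\big)\Big)\dd s\Big],
\end{equation}
where
\[
b_N(z,a):=\frac{(1-za/N)_+^N-1+za}{z(z\wedge1)}.
\]
We have $b_N(z,0)=0$ and $0\le\partial_ab_N\le a\vee1$. As $N\to\infty$, $b_N$ increases locally uniformly to
\[
b_\infty(z,a)=\frac{e^{-za}-1+za}{z(z\wedge1)},\qquad\text{with}\qquad b_\infty(0,a)=\frac{a^2}2.
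\]

Let $c_k\geq1$ be a sequence which is either identically one or tends to infinity. Put $b(y,a)=b_\infty(y,a)$ in the first case, and $b(y,a)=a^2/2$ in the second. Define
\[
\Lambda_k(x;\dd s,\dd y):=\Big(1\wedge\frac y{c_k}\Big)R_{n_k}(y)\,\Q_x^{(k)}(X_s\in\dd y)\,\dd s.
\]
The next result reduces both limit theorems to the convergence of these measures.

\begin{proposition}\label{prop:stability}
Suppose that there are measures $\Lambda(x;\cdot)$ on $[0,\infty)^2$, giving no mass to any line $\{s\}\times[0,\infty)$, with the following property. Whenever $x_k\to x\ge0$, we have $\Lambda_k(x_k;\cdot)\to\Lambda(x;\cdot)$ weakly, as finite measures on $[0,t]\times[0,\infty)$, for every $t$.

Let $f_k\geq0$ be uniformly bounded functions with $xf_k(x)\le c_k$, converging locally uniformly to a continuous function $f$ on $[0,\infty)$. Then the corresponding functions $w_k$ converge, uniformly on bounded sets, to the continuous function
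\begin{equation}\label{eq:wlimit}
w(t,x)=\Q_x[f(X_t)]-\int_{s\le t}b\big(y,a(t-s)\big)\,\Lambda(x;\dd s,\dd y).
\end{equation}
Here $a=w(\cdot,0)$ is the unique bounded nonnegative solution of the equation obtained by setting $x=0$.
\end{proposition}

\begin{proof}
Let $A$ be a bound for the $f_k$. In $b$ and $b_N$, replace the second argument by its projection onto $[0,A]$. This does not affect \eqref{eq:w}, and it makes these functions bounded and $C$-Lipschitz in that argument. Since $\Lambda(0;\cdot)$ has no atoms in time, the equation for $a$ is a contraction on successive short time intervals. It therefore has a unique locally bounded solution, which is continuous. Define $w$ by \eqref{eq:wlimit}.

By Lemma \ref{lem:conv} and the hypothesis, whenever $(t_k,x_k)\to(t,x)$ we have
\[
\Q^{(k)}_{x_k}[f_k(X_{t_k})]-\int_{s\le t_k}b_{N_k}\big(y/c_k,a(t_k-s)\big)\,\Lambda_k(x_k;\dd s,\dd y)\longrightarrow w(t,x).
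\]
Hence $w$ is continuous, and this convergence is uniform on bounded sets.

Fix $L\ge1$, and consider $t,x\le L$. The measures $\Lambda_k(x;\cdot)$ are uniformly tight in $y$. So we may replace $a(t-s)$ by $w(t-s,y/N_k)$, and discard the region $y>N_k$, at a cost of $o(1)$. Choose $\delta>0$ such that $\Lambda_k(x;\{s\le\delta\})\le1/(2C)$ for all $x\le L$ and all large $k$. This is possible by the hypothesis and compactness.

Let $e_k(t)$ be the supremum of $|w_k-w|$ over $[0,t]\times(0,L]$, with $e_k(t)=0$ for $t<0$. Subtracting \eqref{eq:w} gives
\[
e_k(t)\le o(1)+\tfrac12e_k(t)+C(L)\,e_k(t-\delta),\qquad t\le L.
\]
By induction, $e_k(L)\to0$. Finally $0\le w\le A$, since this holds for $w_k$, so the projection has no effect.
\end{proof}

\subsection{Proof of Theorem \ref{thm:branching} when the integral is finite}

\begin{proof}[Proof of Theorem \ref{thm:branching}(1)]
Take $c_k=1$. We first verify the hypothesis of Proposition \ref{prop:stability}, with
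\[
\Lambda(x;\dd s,\dd y)=\ind\{y>0\}(1\wedge y)R(y)\,\Q_x(X_s\in\dd y)\,\dd s.
\]
The function $R$ has only countably many discontinuities. So for bounded continuous test functions vanishing near $y=0$, convergence follows from Lemmas \ref{lem:conv} and \ref{lem:test}(1).

It remains to control small $y$. Let $\psi$ be smooth, concave and nondecreasing, with $\psi(y)=y$ on $[0,\delta]$ and $\psi$ constant on $[2\delta,\infty)$. Dynkin's formula for $\psi$, followed by monotonicity, gives
\[
\Big(1-\frac1{N_k}\Big)\Lambda_k\big(x;[0,t]\times[0,\delta]\big)\le2\delta+2\,\Q_0\int_0^t\frac{\ind\{X_s\le2\delta\}}{X_s}\,\dd s.
\]
The right side tends to zero with $\delta$, by Lemma \ref{lem:test}(1). This verifies the hypothesis.

Now take $f(x)=(1-e^{-h(x)})/x$. Then
\[
\E e^{-\langle h,\mu_t^{n_k,N_k}\rangle}=\Big(1-\frac{w_k(t,1/N_k)}{N_k}\Big)^{N_k}\longrightarrow e^{-a(t)},
\]
with $a$ as in the theorem. For several times we use the Markov property. Inserting a further test function $h$ at an earlier time replaces $w_k(t,x)$ by
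\[
\frac{1-e^{-h(x)}}x+e^{-h(x)}w_k(t,x).
\]
These functions again satisfy the assumptions on $f_k$. So all joint Laplace transforms converge.

For tightness, let $M$ be the total mass. It is a nonnegative martingale started from one, so $\P(\sup_sM_s>L)\le1/L$. This gives compact containment in the vague topology. Let $h\in C_c^2(0,\infty)$, and let $\delta>0$ be the infimum of its support. The function $R_n(g)(Nh(g/N)-h(g))$ vanishes for $g<\delta$, and is at most $CR(\delta)g$ in absolute value. Hence $\langle h,\mu^{n,N}_s\rangle$ has drift bounded by $CM_s$, and its bracket grows at rate at most $C(M_s+M_s^2)$. The criteria of Aldous \cite{aldous} and Jakubowski \cite{jakubowski} give tightness, and limit points have no fixed times of discontinuity. This proves convergence to a process $\mu$. Its values are point measures, since these form a vaguely closed set.

Finally, replace $h$ by $\theta h$ and let $\theta\downarrow0$. The ratio $b(y,a)/a$ tends to zero boundedly as $a\downarrow0$, so
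\[
a(t)=\theta\,\Q_0[h(X_t)/X_t]+o(\theta).
\]
This identifies the mean measure of $\mu_t$. By Lemma \ref{lem:test}(1), it is a finite measure and $X_t>0$ almost surely. So $\mu_t$ is finite and has expected total mass one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:branching} when the integral is infinite}

\begin{proof}[Proof of Theorem \ref{thm:branching}(2)]
Fix $t>0$, and let $X^k=X^{n_k,N_k}(1/N_k)$. By \eqref{eq:sde}, the sum of the sizes of the jumps of $X^k$ up to time $t$ is
\[
\frac1{N_k}+\sqrt2B_t+2\int_0^t\frac{\dd s}{X^k_s}-X_t^k.
\]
This tends to infinity almost surely, by Fatou's lemma and Lemmas \ref{lem:conv} and \ref{lem:test}(2). Since $\sup_k\sup_{s\le t}X_s^k$ is finite, it follows that
\[
\Sigma_k:=\sum_{\text{jumps }s\le t}(1\wedge X^k_{s-})\longrightarrow\infty\quad\text{almost surely}.
\]

Take $c=1$ and $f(x)=(1-e^{-x})/x$, so that $0\le w_k\le1$. Let $S\le t$ be a stopping time. By \eqref{eq:w}, the strong Markov property and the compensation formula,
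\begin{multline}\label{eq:stopped}
w_k(t,1/N_k)=\E\big[w_k(t-S,X^k_S)\big]\\-\E\sum_{\text{jumps }s\le S}(1\wedge X^k_{s-})\,b_{N_k}\big(X^k_{s-},w_k(t-s,X^k_s)\big).
\end{multline}
In particular, the expected sum on the right is at most one.

Fix $\eta>0$. Let $S$ be the first jump time $s\le t$ at which $w_k(t-s,X^k_s)\le\eta$. Let $E_k$ be the event that there is no such time, and put $S=t$ on $E_k$. For $a\ge\eta$ we have
\[
b_N(z,a)\ge\inf_{z>0}b_2(z,\eta)=:\theta>0.
\]
Hence $\theta\,\E[\Sigma_k;E_k]\le1$, which forces $\P(E_k)\to0$. But \eqref{eq:stopped} also gives $w_k(t,1/N_k)\le\eta+\P(E_k)$. As $\eta$ is arbitrary, $w_k(t,1/N_k)\to0$.

The total mass therefore satisfies $\E e^{-M_t}=(1-w_k(t,1/N_k)/N_k)^{N_k}\to1$. So $M_t\to0$ in probability. The maximal inequality for nonnegative martingales extends this to $\sup_{s\ge t}M_s$.
\end{proof}

\begin{rem}\label{rem:minimal}
Take $R=R_\lambda$ with $\lambda>0$ and no cap, and keep only the particles of finite generation. Fix $1<m<\alpha$. For large $N$ we have $m(m-1)-\lambda(1-N^{1-m})\le0$, so $\sum_ig_i(t)^m$ is a supermartingale. Its initial value $N^{1-m}$ tends to zero. Under this reading of the conjecture, the limit is thus zero for every $\lambda>0$.
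\end{rem}

\section{The renormalised limit}\label{sec:rough}

Throughout this section $R=R_\lambda$ with $\lambda\ge2$. We fix sequences $n_k,N_k\to\infty$, and put $c_k=c(n_k,N_k)$.

\subsection{The expected number of particles}

Define
\[
U_k(q,x):=\Q^{(k)}_x\int_0^\infty e^{-qt}\frac{\dd t}{X_t},\qquad H_k(t,x):=\frac1{c_k}\Q_x^{(k)}\int_0^t\frac{\dd s}{X_s}.
\]
Both are finite and nonincreasing in $x$. By \eqref{eq:m21}, $c_k=U_k(1,1/N_k)$. By Lemma \ref{lem:test}(2) and Fatou's lemma, $c_k\to\infty$ and $U_k(q,0)\to\infty$.

\begin{lemma}\label{lem:H}
If $x_k\to x\ge0$, then locally uniformly in $t$,
\[
H_k(t,x_k)\longrightarrow H(t,x):=\frac{\Q_x[(t-T)_+^\beta]}{\Gamma(1+\beta)}.
\]
\end{lemma}

\begin{proof}
In Steps 1 and 2 we allow $N_k=\infty$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:ratio}
\frac{U_k(q,x_k)}{U_k(q,0)}\longrightarrow\omega_q(x):=\Q_x[e^{-qT}].
\end{equation}
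Suppose first that $x=0$. Put $\varepsilon=\sqrt{\lambda/n_k}$, and let $S$ be the first time that $X\le\varepsilon$. For $y\ge\varepsilon$ and $N_k\ge4$,
\[
\mathcal L^{n_k,N_k}\sqrt y=\Big(\frac34-\lambda\big(1-N_k^{-1/2}\big)\Big)y^{-3/2}\le-\frac14y^{-3/2}.
\]
So, started from $x_k$, the spine reaches $1$ before time $S$ with probability at most $\sqrt{x_k}$. Its expected exit time from $(\varepsilon,1)$ is at most $4\sqrt{x_k}$. Thus $S\to0$ in probability, and
\[
U_k(q,x_k)\ge\Q^{(k)}_{x_k}[e^{-qS}]\,U_k(q,\varepsilon)=(1-o(1))\,U_k(q,\varepsilon).
\]

Started from zero, the spine hits $\varepsilon$ at some time $S'$, since it has no upward jumps. By monotonicity, the expectation of $\int_0^{S'}\dd s/X_s$ is at most its value for $N_k=\infty$. Below $\varepsilon$ the jump rate is the constant $\lambda/\varepsilon^2$, so this value is finite, and by scaling it equals $C\varepsilon$. Hence $U_k(q,0)\le C\varepsilon+U_k(q,\varepsilon)$. Since $U_k(q,x_k)\le U_k(q,0)$, this proves \eqref{eq:ratio} for $x=0$.

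For $x>0$, stop at the first jump. The contribution to $U_k(q,x_k)$ before this jump is bounded. The jump time converges to $T$, and the position after the jump tends to zero. So \eqref{eq:ratio} follows from the case $x=0$.

\emph{Step 2.} The resolvent equation gives
\[
U_k(q,0)=U_k(1,0)+(1-q)\int_0^\infty e^{-qt}\,\Q^{(k)}_0[U_k(1,X_t)]\,\dd t.
\]
By \eqref{eq:ratio}, Lemma \ref{lem:conv} and bounded convergence,
\[
\frac{U_k(q,0)}{U_k(1,0)}\longrightarrow\Theta(q):=1+(1-q)\int_0^\infty e^{-qt}\,\Q_0[\omega_1(X_t)]\,\dd t.
\]
The limit does not depend on the sequences $n_k$ and $N_k$.

\emph{Step 3.} We may therefore compute $\Theta$ with $N=\infty$. Let $U(n)$ be the value of $U_k(1,0)$ for the parameters $(n,\infty)$. By \eqref{eq:resolvent}, $U(n)=\int\varphi_n/\int y\varphi_n$. With $\varepsilon=\sqrt{\lambda/n}$, we have $\varphi_n=\varphi$ on $[\varepsilon,\infty)$. On $[0,\varepsilon]$ the equation $\varphi_n''=(1+n)\varphi_n$ gives $\varphi_n\asymp\varphi(\varepsilon)\asymp\varepsilon^{1-\alpha}$. Hence
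\[
\int\varphi_n=\varepsilon^{2-\alpha+o(1)},\qquad\int y\varphi_n=\varepsilon^{\min(3-\alpha,0)+o(1)},\qquad U(n)=n^{\beta-1/2+o(1)}.
\]
By Brownian scaling, the value of $U_k(q,0)$ for the parameters $(n,\infty)$ is $q^{-1/2}U(n/q)$. So $U(n/q)/U(n)\to\sqrt q\,\Theta(q)$. Taking logarithms and averaging along a geometric sequence of values of $n$, we find that $\Theta(q)=q^{-\beta}$.

By Step 1, $c_k\sim U_k(1,0)$. Altogether, $U_k(q,x_k)/c_k\to q^{-\beta}\omega_q(x)$ for every $q>0$. The left side is the Laplace transform of $H_k(\dd t,x_k)$, and the right side is that of $H(\dd t,x)$. Since $H(\cdot,x)$ is continuous, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

\begin{proof}[Proof of part (2)]
Applying Dynkin's formula to the identity function gives
\[
\Big(1-\frac1{N_k}\Big)\Q_x^{(k)}\int_0^tX_sR_{n_k}(X_s)\,\dd s=2c_kH_k(t,x)+x-\Q^{(k)}_x[X_t].
\]
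The last two terms are locally bounded, uniformly in $k$. The part of the integral on which $X_s\ge\delta$ is at most $\lambda t/\delta$. Dividing by $c_k\to\infty$ and using Lemma \ref{lem:H}, we see that the hypothesis of Proposition \ref{prop:stability} holds with
\[
\Lambda(x;\dd s,\dd y)=2H(\dd s,x)\,\delta_0(\dd y).
\]
Since $b(y,a)=a^2/2$ and $H(\dd s,0)=\kappa(s)\,\dd s$, the equation for $a$ is \eqref{eq:riccati}.

Write $Z^k$ for $Z^{n_k,N_k}$. Given a bounded continuous $f\ge0$, take $f_k(x)=c_k(1-e^{-xf(x)/c_k})/x$. Then
\[
\E e^{-\langle f,Z_t^k\rangle}=\Big(1-\frac{w_k(t,1/N_k)}{c_kN_k}\Big)^{\lceil c_kN_k\rceil}\longrightarrow e^{-a(t)}.
\]
Joint Laplace transforms converge by the same iteration as in Section \ref{sec:limit}. By \eqref{eq:m21} and Lemma \ref{lem:conv}, the mean measure of $Z^k_t$ converges weakly, so the sequence $Z_t^k$ is tight. This proves convergence of the finite-dimensional distributions.

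Linearising \eqref{eq:riccati} shows that the mean measure of $Z_t$ is the law of $X_t$. By \cite[Theorem 2.4]{JKRS}, $X_t>0$ almost surely if $\lambda<6$, and $X_t=0$ if $\lambda\ge6$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of part (1)]
Write $(M^k,Y^k)$ for the rescaled pair. Splitting conserves mass, so $M^k$ is a continuous martingale. It has quadratic variation $2Y^k$, and $M_0^k\to1$. For a bounded stopping time $S$, the branching property and \eqref{eq:m21} give
\[
\E[Y^k_{S+\delta}-Y^k_S]\le M_0^k\,H_k(\delta,0)\longrightarrow\frac{\delta^\beta}{\Gamma(1+\beta)}.
\]
By Aldous's criterion, $(M^k,Y^k)$ is tight. The martingales $M^k$ are bounded in $L^2$ on bounded time intervals. So for any limit point $(M,Y)$, the process $M$ is a martingale. Moreover $M^2-2Y$ is a local martingale, being a limit of continuous local martingales \cite[Section IX.1]{JS}. The law of $M$ is determined by part (2), and $Y$ is half of its quadratic variation. Hence the whole sequence converges.

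It remains to prove \eqref{eq:volterra}. Put $j_k(\tau,x):=1/c_k-\kappa(\tau)x$. For the descendants of a single particle, let
\[
I_t:=\int_0^t\sum_ij_k\big(t-s,g_i(s)\big)\,\dd s.
\]
Then $Y^k_t-\int_0^t\kappa(t-s)M^k_s\,\dd s$ is $1/c_k$ times a sum of $\lceil c_kN_k\rceil$ independent copies of $I_t$, each started from mass $1/N_k$. By \eqref{eq:m21},
\[
\E_xI_t=x\,m_k(t,x),\qquad\text{where}\qquad m_k(t,x):=H_k(t,x)-H(t,0).
\]
The functions $m_k$ are uniformly bounded on bounded time intervals. By Lemma \ref{lem:H}, $m_k(t,x_k)\to0$ locally uniformly in $t$ whenever $x_k\to0$. In particular, the mean of our sum tends to zero.

Conditioning on the first split shows that $\E_xI_t^2$ solves the same linear equation as the first moment, with source term
\[
2j_k(t,x)\,\E_xI_t+R_{n_k}(x)N_k(N_k-1)\big(\E_{x/N_k}I_t\big)^2.
\]
Hence
\begin{multline*}
\frac{\E_xI_t^2}x=\Q_x^{(k)}\int_0^t\Big\{2j_k(t-s,X_s)\,m_k(t-s,X_s)\\+\Big(1-\frac1{N_k}\Big)X_sR_{n_k}(X_s)\,m_k\big(t-s,\tfrac{X_s}{N_k}\big)^2\Big\}\dd s.
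\end{multline*}
The variance of our sum is at most $2/c_k$ times this expression at $x=1/N_k$. The first term of the integrand has bounded expected integral, and so contributes $O(1/c_k)$. The second contributes at most
\[
2\int_{s\le t}m_k(t-s,y/N_k)^2\,\Lambda_k(1/N_k;\dd s,\dd y)+O(c_k^{-2}).
\]
This tends to zero, because the measures $\Lambda_k(1/N_k;\cdot)$ have bounded mass on $\{s\le t\}$ and concentrate on $y=0$.

Thus $Y^k_t-\int_0^t\kappa(t-s)M_s^k\,\dd s\to0$ in $L^2$. This is a continuous functional of $(M^k,Y^k)$, so \eqref{eq:volterra} holds almost surely for each $t$. By continuity, it holds for all $t$ simultaneously.
\end{proof}

\end{document}
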